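\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Regularity, sharp bounds and asymptotics of Darboux transformed
potentials of the nonstationary Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary Darboux transformations of a rapidly decaying potential of arbitrary
size are studied for nonreal spectral parameters, multiple and mutually
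conjugate ones included. The regular transformed potentials are classified.
They differ from their zero background counterparts by $O(1/|x|)$, uniformly
in the norming constants, and the exact range of values of the latter is
found. At infinity every regular potential is shown to split into finitely
many quasiperiodic chains, displaced from straight rays by
$c\log r+c'\log\log r$. The corresponding Jost solutions are given.
\end{abstract}

\section{Introduction}

The subject of this article is a class of real potentials of the
nonstationary Schr\"odinger operator
\begin{equation}
L=i\partial_2+\partial_1^2-u(x),\qquad x=(x_1,x_2),\quad
\partial_j=\partial/\partial x_j,\label{L}
\end{equation}
that fail to decay along finitely many rays. In the simplest situation such
a potential has nontrivial limits
\begin{equation}
\lim_{x_2\to\pm\infty}u(x_1-2\mu x_2,x_2)\label{ray}
\end{equation}
for a few real values of $\mu$. This is how line solitons of the KPI equation
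\[
(u_t-6uu_{x_1}+u_{x_1x_1x_1})_{x_1}=3u_{x_2x_2}
\]
behave, and $L$ is the Lax operator of that equation.

Let first $u$ be a real Schwartz function~\cite{Manakov,Zhou}. For nonreal
$k=k_\Re+ik_\Im$ the Jost solution of $L\Phi=0$ is
$\Phi(x,k)=\Phi^0(x,k)\chi(x,k)$, where $\Phi^0=e^{-ikx_1-ik^2x_2}$ and
$\chi$ is the bounded solution of
\begin{equation}
\chi=1+G_0*(u\chi).\label{jost}
\end{equation}
Here $G_0$ is the Green's function of
$L_k=i\partial_2+\partial_1^2-2ik\partial_1$ whose Fourier transform is
$1/P_k$, with $P_k(\zeta)=2k\zeta_1-\zeta_1^2-\zeta_2$. In the presence of
rays $G_0$ decays too slowly, and~(\ref{jost}) is replaced~\cite{towards} by
\begin{equation}
\chi(x,k)=1+\int_{-k_\Im\infty}^{x_1}dx_1'\,
\bigl(\partial_1G_0*(u\chi)\bigr)(x_1',x_2),\label{mod}
\end{equation}
the lower limit being the infinity with the sign of $-k_\Im$.

Potentials with rays are produced by the binary Darboux
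transformation~\cite{MS}. For rows $f,g$ of solutions of $L\phi=0$ the matrix
one-form
\[
\alpha(f,g)=f^*g\,dx_1+i\bigl(f^*\partial_1g-(\partial_1f)^*g\bigr)dx_2
\]
is closed; the star denotes Hermitian conjugation. Given a row $\psi$ of $m$
solutions, one chooses a Hermitian matrix $A(x)$ and defines $\tilde u$ by
\begin{equation}
dA=\alpha(\psi,\psi),\qquad
\tilde u=u-2\partial_1^2\log|\det A|.\label{dar}
\end{equation}
If $\phi$ is one more solution and $d\beta=\alpha(\psi,\phi)$, then
\begin{equation}
\tilde\phi=\phi-\psi A^{-1}\beta\label{dar2}
\end{equation}
solves the equation with potential $\tilde u$ wherever $\det A\ne0$.

Boiti, Pempinelli, Pogrebkov and Prinari~\cite{BPPP} took
$\psi=(\Phi(x,\lambda_1),\dots,\Phi(x,\lambda_n))$. They proved that
$\tilde u$ is regular if two blocks of the matrix of integration constants
are definite, of opposite signs. They also constructed its Jost solutions,
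and found the limits~(\ref{ray}) when the real parts of the $\lambda_j$ are
distinct. There, and in the later resolvent treatment~\cite{BPP}, the
$\lambda_j$ are simple and no two are conjugate, and for the existence of
$\Phi$ reference is made to small norm results.

For $u\equiv0$, the sufficiency of such sign conditions goes back to
Dubrovin, Malanyuk, Krichever and Makhankov~\cite{DMKM}. Multiple points are
conveniently encoded by matrices, as in the work of
Sakhnovich~\cite{Sakh}. Rational potentials with one spectral point were
classified by Chakravarty and Zowada~\cite{CZ}. Lester, Gelash, Zakharov and
Zakharov~\cite{LGZZ} took the matrix of constants equal to zero or to the
identity, and found arrangements of lump chains. They conjectured that for
multiple points the general solution consists of such an arrangement, line
solitons, and individual lumps emitted or absorbed by the chains.

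Here the background $u$ is any real Schwartz function, and the entries of
$\psi$ are any linear combinations of Jost solutions and their
$k$-derivatives at nonreal points. In Sec.~2 we give the necessary and
sufficient condition of regularity. In Sec.~3 we separate the background,
with an error $O(1/|x|)$ uniform in all constants of the transformation. For
zero background we find the optimal two-sided bound for $\tilde u$ in terms
of the $\lambda_j$. It covers solitons, lumps, chains and all their
interactions. In Sec.~4 we obtain the asymptotics of every regular potential
in all directions. This proves the spatial part of the conjecture
of~\cite{LGZZ}, at each fixed time and with a background, and shows that the
chains may be curved. We also decide when the limits~(\ref{ray}) exist, and
solve~(\ref{mod}). The argument of Sec.~4 builds on the method of dominant
exponentials, familiar for KPII~\cite{KW} and used for KPI in~\cite{LGZZ}.
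We write $\jx=(1+|x|^2)^{1/2}$.

\section{Transformation procedure}

Let $\mathcal H=L^2(\R^2,\jx^4dx)$. We call a nonreal $k$ {\it admissible}
if $f\mapsto f-u\,(G_0*f)$ is invertible in $\mathcal H$. This ensures that
the Jost solution is defined at $k$, and by Lemma~\ref{back} it excludes only
a discrete set.

Fix admissible points $\lambda_1,\dots,\lambda_n$; repetitions and conjugate
pairs are allowed. Let $V_\pm$ be spanned by the solutions
$\partial_k^j\Phi(x,\lambda)$, where $\lambda$ is in this list,
$\pm\lambda_\Im>0$, and $j$ is less than the multiplicity of $\lambda$. Let
$Y$ be any $m$-dimensional subspace of $V=V_++V_-$, let $\psi$ be a basis of
$Y$, and let $A$ be any Hermitian solution of~(\ref{dar}). We regard $A$ as a
form on $Y$ and put
\begin{equation}
Y_\pm=Y\cap V_\pm,\qquad
C_\pm=\lim_{x_1\to\mp\infty}A(x)\big|_{Y_\pm}.
\end{equation}
Elements of $V_\pm$ and their derivatives decay exponentially as
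$x_1\to\mp\infty$, so these limits exist and do not depend on $x_2$. We
denote by $\ind C$ the number of negative eigenvalues of $C$.

\begin{Theorem}\label{T1}
On every line $x_2=\const$ exactly
\[
\nu=m-\dim Y_+-\dim Y_-+\ind C_++\ind(-C_-)
\]
eigenvalues of $A(x)$ change sign, and the others do not vanish. The
potential $\tilde u$ is regular on the plane if and only if
\begin{equation}
Y=Y_+\oplus Y_-,\qquad C_+\ge0,\qquad C_-\le0.\label{reg}
\end{equation}
Otherwise it is unbounded on every line $x_2=\const$.
\end{Theorem}

The proof rests on four lemmas. We shall use a standard fact, proved by
dyadic decomposition. Let $p\in\{0,1\}$. Suppose that a symbol is smooth for
$\zeta\ne0$, and that its derivatives of each order $j$ are
$O(|\zeta|^{-p-j})$ near the origin and grow at most polynomially at
infinity. Then the multiplier maps Schwartz functions to functions whose
derivatives of order $j$ are
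\begin{equation}
O(\jx^{p-2-j}).\label{mult}
\end{equation}

\begin{Lemma}\label{back}
The nonadmissible points form a discrete subset of $\C\setminus\R$. At
admissible points~(\ref{jost}) has a unique bounded solution. It is analytic
in $k$, and the $x$-derivatives of $\chi-1$ of order $j\geq0$ are
$O(\jx^{-1-j})$, locally uniformly in $k$.
\end{Lemma}

{\sl Proof} (cf.~\cite{Zhou}). Locally uniformly in $k$,
\[
|P_k|\ge\const\,(|\zeta_1|+|\zeta_2+\zeta_1^2|)\ge
\const\,\min(|\zeta|,|\zeta|^{1/2}).
\]
Cut the multiplier $1/P_k$ at $|\zeta|=R$. The inner part is integrable and
has compact support. It maps $\mathcal H\subset L^1$ to functions bounded
with all derivatives, so its product with $u$ is compact in $\mathcal H$. The
outer part contributes an operator of norm $O(R^{-1/2})$. Thus
$f\mapsto u\,(G_0*f)$ is compact, and it is analytic in $k$.

For $k=\pm i\eta$, $\eta\ge1$, the outer bound is uniform, while the inner
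part tends to zero in $L^1$ as $\eta\to\infty$. So both half planes contain
admissible points, and the analytic Fredholm theorem gives the first claim.

Equation~(\ref{jost}) is equivalent to $f=u+u\,(G_0*f)$ for $f=u\chi$. Each
iteration gains half a derivative and any power of decay. Hence $f$ is
analytic in $k$ with values in the Schwartz space, and~(\ref{mult}) applies.

\medskip
The next lemma estimates the regular part of the Cauchy--Jost function
(see~\cite{CJ} for this function in the KPII case). It is what allows
conjugate points.

\begin{Lemma}\label{cj}
For admissible $k$ and $\overline{k'}$ there is a function $\rho(x,k',k)$,
analytic in $(k',k)$, such that
\[
\alpha\bigl(\Phi(\overline{k'}),\Phi(k)\bigr)=
\alpha\bigl(\Phi^0(\overline{k'}),\Phi^0(k)\bigr)
+d\bigl(e^{i(k'-k)x_1+i(k'^2-k^2)x_2}\rho\bigr).
\]
It is $O(\jx^{-1})$ with all $x$-derivatives, locally uniformly in $(k',k)$.
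\end{Lemma}

{\sl Proof}. Put $\chi=\chi(x,k)$,
$\chi^\dagger=\overline{\chi(x,\overline{k'})}$, and
\[
q=\chi^\dagger\chi-1,\qquad
q'=i(\chi^\dagger\partial_1\chi-\chi\partial_1\chi^\dagger),
\]
\[
\mathcal D_1=\partial_1-i(k-k'),\qquad
\mathcal D_2=\partial_2-(k+k')\partial_1.
\]
The required identity is the system $\mathcal D_1\rho=q$,
$\mathcal D_2\rho=q'$. Closedness of $\alpha$ gives
$\mathcal D_2q=\mathcal D_1q'$.

If $k$ and $k'$ lie in opposite half planes, $\mathcal D_1$ is inverted by
convolution in $x_1$ with an exponentially decaying kernel. Put
$\rho=\mathcal D_1^{-1}q$. It obeys the estimates. The function
$\mathcal D_2\rho-q'$ is bounded and annihilated by $\mathcal D_1$, so it is
zero.

If they lie in the same half plane, $\mathcal D_2$ is a Cauchy--Riemann
operator in suitable linear coordinates, with fundamental solution
$O(1/|x|)$. Put $\rho=\mathcal D_2^{-1}q'$ and write
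$q'=i\partial_1(\chi-\chi^\dagger)+q''$. The symbol of
$\mathcal D_2^{-1}\partial_1$ is homogeneous of degree zero, so the
contribution of the first term is covered by~(\ref{mult}) with $p=1$. All
derivatives of $q''$ are $O(\jx^{-3})$, so its contribution obeys the
estimates too. Finally, $\mathcal D_1\rho-q$ is annihilated by $\mathcal D_2$
and tends to zero. It vanishes by the Liouville theorem.

\medskip
We now pass to matrix notation. Let $\Lambda=\Lambda_+\oplus\Lambda_-$ have
eigenvalues $\lambda_1,\dots,\lambda_n$, with one Jordan block for each
distinct value and with the spectrum of $\Lambda_\pm$ in $\pm k_\Im>0$. Let
$b=(b_+,b_-)$ be the row equal to $(1,0,\dots,0)$ on every block. The rows
$b\Lambda^j$ span $\C^n$. Hence the matrices
\[
\int_{\mp t>0}e^{i\Lambda_\pm^*t}b_\pm^*b_\pm e^{-i\Lambda_\pm t}\,dt
\]
are positive, and we change the two bases so that they become the identity.
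Integrating the derivative of the integrand gives
$\Lambda_\pm-\Lambda_\pm^*=\pm ib_\pm^*b_\pm$. With $J=1\oplus(-1)$ this
reads
\begin{equation}
\Lambda-\Lambda^*=\tfrac i2(Jb^*b+b^*bJ).\label{lyap}
\end{equation}
The space $V$ is spanned by the entries of the row
\[
\Phi(x)=b\,\Phi(x,\Lambda)=w(x)E(x),\qquad
E=e^{-i\Lambda x_1-i\Lambda^2x_2},
\]
where $w=b\chi(x,\Lambda)=b+O(\jx^{-1})$. Thus $\psi=\Phi(x)K$ with a
constant $n\times m$ matrix $K$ of rank $m$. Multiply the identity of
Lemma~\ref{cj} by $(k'-\Lambda^*)^{-1}b^*b(k-\Lambda)^{-1}$ and integrate
around the two spectra. This gives
\begin{equation}
\alpha(\Phi,\Phi)=\alpha(bE,bE)+d(E^*\rho(x)E),\qquad
\rho(x)=O(\jx^{-1}),\label{rho}
\end{equation}
and we may replace the matrix $\rho(x)$ by its Hermitian part.

\begin{Lemma}\label{gram}
We have
\[
\pm\int_{\mp\infty}^{x_1}\Phi_\pm^*\Phi_\pm\,dx_1'=E_\pm^*B_\pm(x)E_\pm,
\qquad B_\pm(x)\ge c>0,
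\]
with $c$ independent of $x$. A nonzero combination $\Phi(x)y$ is square
integrable near $x_1=\mp\infty$ if and only if $Jy=\pm y$.
\end{Lemma}

{\sl Proof}. By~(\ref{rho}) the formula holds with
$B_\pm=1\pm\rho_{\pm\pm}$, which tends to $1$ as $|x|\to\infty$. If
$y^*E_+^*B_+E_+y$ vanishes at a point, it vanishes at all points to the left
of it, and so $y=0$. The same argument applies to $B_-$. Continuity then
gives the uniform bound. The last claim follows, because
$|E_\pm y|\to\infty$ as $x_1\to\pm\infty$ for $y\ne0$.

\begin{Lemma}\label{inertia}
For fixed $x_2$ and large $|x_1|$ the matrix $A$ is invertible. Near
$x_1=-\infty$ it has $m-\dim Y_++\ind C_+$ negative eigenvalues. Near
$x_1=+\infty$ it has $m-\dim Y_-+\ind(-C_-)$ positive eigenvalues.
\end{Lemma}

{\sl Proof}. Choose $\psi=(\psi_+,\psi')$, where $\psi_+$ is a basis of
$Y_+$. Then
\[
A=\begin{pmatrix}C_++P&A_{12}\\A_{12}^*&A'-Q\end{pmatrix},\qquad
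P=\int_{-\infty}^{x_1}\psi_+^*\psi_+,\qquad
Q=\int_{x_1}^0\psi'^*\psi',
\]
where $A'$ does not depend on $x_1$. Let $x_1\to-\infty$. By
Lemma~\ref{gram}, $P>0$ and $P\to0$. By the same lemma $y^*Qy$ grows
monotonically to infinity for every $y\ne0$, so that $Q^{-1}\to0$. For
$x_1<-R<0$ the Cauchy--Schwarz inequality gives
\[
\|A_{12}Q^{-1/2}\|\le\|A_{12}(-R)\|\,\|Q^{-1/2}\|+\|P(-R)\|^{1/2}.
\]
Since $R$ is arbitrary, $A_{12}Q^{-1/2}\to0$. Thus $A'-Q$ is eventually
negative, and the Schur complement
\[
C_++P+A_{12}(Q-A')^{-1}A_{12}^*
\]
is strictly greater than $C_+$ and tends to $C_+$. It is therefore eventually
invertible, with index $\ind C_+$. For the other end reverse $x_1$ and
replace $A$ by $-A$.

\medskip
{\sl Proof of Theorem~\ref{T1}}. Since $\partial_1A=\psi^*\psi\ge0$, the
ordered eigenvalues of $A$ are nondecreasing in $x_1$. Lemma~\ref{inertia}
gives the count. As $Y_+\cap Y_-=0$, the equality $\nu=0$ is equivalent
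to~(\ref{reg}). If $\nu>0$, then $\log|\det A|$ tends to $-\infty$ at the
first zero on each line, and its second derivative cannot be bounded there.

\medskip
The case of~\cite{BPPP} is $Y=V$ with simple points. The inequalities
$\pm C_\pm>0$ are described there as necessary, but by Theorem~\ref{T1} they
need not be strict. From now on we assume~(\ref{reg}) and take
$K=K_+\oplus K_-$.

\section{Separation of the background and sharp bounds}

We introduce
\begin{equation}
A^0=A-K^*E^*\rho EK,\qquad
\tilde u^0=-2\partial_1^2\log|\det A^0|.\label{A0}
\end{equation}
By~(\ref{rho}), $A^0$ is a matrix of the same construction for $u\equiv0$,
with the same $C_\pm$. In particular it is invertible. Let
$\xi_j=\lambda_{j\Re}$ and $\eta_j=|\lambda_{j\Im}|$, and define $S$, $\xi$
and $\sigma\ge0$ by
\begin{equation}
S=\sum_{j=1}^n\eta_j,\quad \xi=\frac1S\sum_{j=1}^n\eta_j\xi_j,\quad
S\sigma^2=\sum_{j=1}^n\eta_j(\xi_j-\xi)^2+
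\frac13\Bigl(S^3-\sum_{j=1}^n\eta_j^3\Bigr).\label{sigma}
\end{equation}

\begin{Theorem}\label{T2}
Let conditions~(\ref{reg}) hold.
\begin{enumerate}
\item The potential $\tilde u$ is bounded with all derivatives, and
\[
|\tilde u(x)-u(x)-\tilde u^0(x)|\le\const\,\jx^{-1}.
\]
The constant depends on $u$ and the $\lambda_j$, but not on $Y$ or $A$.
\item On the whole plane
\begin{equation}
-2S^2-4S\sigma\le\tilde u^0(x)\le
\begin{cases}2\sigma^2,&\sigma\le S,\\4S\sigma-2S^2,&\sigma\ge S.\end{cases}
\label{bound}
\end{equation}
For every list $\lambda_1,\dots,\lambda_n$, each value in this closed
interval is attained by some regular zero background potential.
\end{enumerate}
\end{Theorem}

The proof uses the Hermitian matrices
\[
T(x)=EKA^{-1}K^*E^*,\qquad T^0(x)=EK(A^0)^{-1}K^*E^*,
\]
and the compact convex set
\[
\K=\{T=T^*:\ \|2T-J\|\le1\}.
\]
A Hermitian $T$ belongs to $\K$ if and only if
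\begin{equation}
|Tf|^2\le\re f^*JTf\qquad\hbox{for all }f\in\C^n.\label{ball}
\end{equation}

\begin{Lemma}\label{Tb}
We have $\|T(x)\|\le1/c$, with $c$ as in Lemma~\ref{gram}, and
$T^0(x)\in\K$. Conversely, every element of $\K$ equals $T^0(0)$ for some
data obeying~(\ref{reg}).
\end{Lemma}

{\sl Proof}. Given $f$, put $y=A^{-1}K^*E^*f$ and $v=Tf=EKy$. Since $EK$ is
block diagonal, the off-diagonal blocks of $A$ cancel in
\begin{align}
\re f^*Jv&=y_+^*A_{++}y_+-y_-^*A_{--}y_-\nonumber\\
&=y_+^*C_+y_+-y_-^*C_-y_-+v_+^*B_+v_++v_-^*B_-v_-.\label{key}
\end{align}
The right-hand side is at least $c|v|^2$, which gives the bound. For
$u\equiv0$ we have $B_\pm=1$, which gives~(\ref{ball}).

Conversely, let $T\in\K$ and $Z=2T-J$. If $Tf=0$, then $Zf=-Jf$. As $Z$ is a
Hermitian contraction and $|Zf|=|f|$, we get $Z^2f=f$, that is, $TJf=0$. So
the kernel and the range of $T$ are $J$-invariant. Let $K=K_+\oplus K_-$ be
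an isometry onto the range, and let $A^0(0)=(K^*TK)^{-1}$. Then $T^0(0)=T$,
and~(\ref{ball}) with~(\ref{key}) gives $C_+\ge0$ and $C_-\le0$. The case
$T=0$ corresponds to $m=0$.

\medskip
Differentiating the definitions we find
\begin{equation}
\partial_1\log|\det A|=wTw^*,\qquad
\partial_1T=-i\Lambda T+iT\Lambda^*-Tw^*wT,\label{ric}
\end{equation}
and therefore
\begin{equation}
\tilde u-u=2(wTw^*)^2-4\re\bigl((\partial_1w-iw\Lambda)Tw^*\bigr).\label{uT}
\end{equation}
In particular $\tilde u^0(x)=\U(T^0(x))$, where
\[
\U(T)=2(bTb^*)^2-4\im(b\Lambda Tb^*).
\]

\begin{Lemma}\label{mom}
The matrix $\Xi=\Lambda-\frac i2Jb^*b$ is Hermitian, and
\[
|b|^2=2S,\qquad b\,\Xi\,b^*=2S\xi,\qquad |(\Xi-\xi)b^*|^2=2S\sigma^2.
\]
\end{Lemma}

{\sl Proof}. Hermiticity is~(\ref{lyap}). Put
$g_\pm=b_\pm(\Lambda_\pm-k)^{-1}b_\pm^*$. Since
$\Lambda_\pm^*=\Lambda_\pm\mp ib_\pm^*b_\pm$, we have
\[
\Delta_\pm:=\frac{\det(\Lambda_\pm^*-k)}{\det(\Lambda_\pm-k)}=1\mp ig_\pm.
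\]
The formula for the resolvent of a rank one perturbation gives
\[
b(\Xi-k)^{-1}b^*=\frac{g_++g_-}{1-\frac i2(g_+-g_-)}
=2i\,\frac{\Delta_+-\Delta_-}{\Delta_++\Delta_-}.
\]
For large real $k$ we have $\Delta_-/\Delta_+=e^{-2i\varphi}$, where
$\varphi=\sum_j\arctan\bigl(\eta_j/(k-\xi_j)\bigr)$. Hence
\[
b(k-\Xi)^{-1}b^*=2\tan\varphi
=\frac{2S}k+\frac{2S\xi}{k^2}
+\frac{2\sum\eta_j\xi_j^2+\frac23(S^3-\sum\eta_j^3)}{k^3}+O(k^{-4}).
\]
Comparison of the coefficients proves the lemma.

\begin{Lemma}\label{val}
The set $\U(\K)$ is the interval in~(\ref{bound}).
\end{Lemma}

{\sl Proof}. Write $T=(J+Z)/2$, $z=Zb^*/2$ and $t=bz$. Then $t$ is real and
$|z|^2\le S/2$. Every vector $z$ with these two properties occurs, with $Z$ a
multiple of a reflection.

Let $S_\pm=|b_\pm|^2/2$ and $\mu=S_+-S_-$. Then $bTb^*=\mu+t$. From
$\im b_\pm\Lambda_\pm b_\pm^*=\pm2S_\pm^2$ and $b\Lambda=b\,\Xi+i\mu b$ we
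obtain
\[
\im(b\Lambda Tb^*)=S_+^2+S_-^2+\mu t+\im(b\,\Xi z).
\]
Since $2(S_+^2+S_-^2)=S^2+\mu^2$, it follows that
\[
\U(T)=-2s^2-4\im(g^*z),\qquad s=\sqrt{S^2-t^2}\in[0,S],\quad
g=(\Xi-\xi)b^*.
\]
By Lemma~\ref{mom}, $g$ is orthogonal to $b^*$ and $|g|^2=2S\sigma^2$. The
component of $z$ orthogonal to $b^*$ is any vector of squared length at most
$s^2/(2S)$. So for given $s$ the values of $\U$ fill the interval with ends
$-2s^2\pm4\sigma s$. The union of these intervals over $0\le s\le S$
is~(\ref{bound}).

\medskip
{\sl Proof of Theorem~\ref{T2}}. By~(\ref{A0}) we have $T-T^0=-T\rho T^0$.
By Lemma~\ref{Tb} this is $O(\jx^{-1})$, uniformly in $Y$ and $A$. The
estimate now follows from~(\ref{uT}) and Lemma~\ref{back}. Both
$\partial_1T$ and $\partial_2T$ are polynomials in $T$ whose coefficients
have bounded derivatives, so all derivatives of $T$ and $\tilde u$ are
bounded. The second statement follows from Lemmas~\ref{Tb} and~\ref{val}.

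\medskip
The interior of $\K$ corresponds to $Y=V$ with definite $C_\pm$. So the
bounds cannot be improved in the class of~\cite{BPPP} either. The KPI flow
multiplies $\Phi^0$ by $e^{-4ik^3t}$ and preserves~(\ref{reg}), so
that~(\ref{bound}) holds for all times.

For $n=1$ the interval is $[-2\eta^2,0]$, the closure of the range of a line
soliton. For a point of multiplicity $n$ the largest amplitude is
\[
\Bigl(2n^2+4n\sqrt{(n^2-1)/3}\Bigr)\eta^2.
\]
For $n=2$ the interval is $[-16\eta^2,2\eta^2]$, which is the range of the
lump.

\begin{Corollary}
Let $\lambda_1,\lambda_2,\dots$ be an infinite sequence of nonreal points.
The regular zero background potentials built on its finite initial segments
are uniformly bounded if and only if $\sum_j\eta_j(1+\xi_j^2)<\infty$.
\end{Corollary}

{\sl Proof}. By Theorem~\ref{T2}, uniform boundedness means that $S$ and
$\sum\eta_j(\xi_j-\xi)^2$ are bounded in $n$. The term $j=1$ then bounds
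$\xi$, and the series converges. The converse follows from
$\sum\eta_j(\xi_j-\xi)^2\le\sum\eta_j\xi_j^2$.

\section{Asymptotic properties of potentials}

We identify $T\in\K$ with the subspace
$W=\{(Tf,f):f\in\C^n\}\subset\C^{2n}$, and write $\U(W)$ for $\U(T)$. Let
\[
M=\begin{pmatrix}\Lambda&0\\ib^*b&\Lambda^*\end{pmatrix}.
\]
Its eigenvalues $\kappa$ are the points $\lambda_j$ and $\bar\lambda_j$.
Denote the root subspaces by $X_\kappa$. We factorize
$e^{-iMx_1-iM^2x_2}=R(x)D(x)$, where on $X_\kappa$
\begin{gather*}
R(x)=e^{-i\re(\kappa x_1+\kappa^2x_2)},\qquad D(x)=e^{H(x)+N(x)},\qquad
H(x)=\im(\kappa x_1+\kappa^2x_2),\\
N(x)=-i(x_1+2\kappa x_2)(M-\kappa)-ix_2(M-\kappa)^2.
\end{gather*}
The commuting operators $H(x)$ and $N(x)$ act on $\bigwedge^n\C^{2n}$ as
derivations.

Let $W_0$ be the subspace of $T^0(0)$, and let $\omega$ be its Pl\"ucker
vector. Write $\omega=\sum_a\omega_a$, where $a=(a_\kappa)$,
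$\sum a_\kappa=n$, and
$\omega_a\in\bigotimes_\kappa\bigwedge^{a_\kappa}X_\kappa$. The $a$ with
$\omega_a\ne0$ are called the {\it weights} of $\omega$. Define real linear
forms $\vartheta_a$ and $\ell_a$ by
\[
\vartheta_a(x)+i\ell_a(x)=\sum_\kappa a_\kappa(\kappa x_1+\kappa^2x_2).
\]
Then $R(x)\omega_a=e^{-i\vartheta_a(x)}\omega_a$ and
$H(x)\omega_a=\ell_a(x)\omega_a$.

Let $\Pi$ be the convex hull of the forms $\ell_a$ over all weights. Let
$\Gamma$ be the union of the rays from the origin along the outer normals to
the sides of $\Pi$. A segment gives two rays and a point gives none. The rays
cut the plane into sectors, one for each vertex of $\Pi$.

For a unit vector $\theta$ with unit normal $\theta^\perp$ we write
$x=r\theta+s\theta^\perp$. A {\it chain along} $\theta$ is a function
\begin{equation}
U(x,t)=\U\bigl(R(x)D(t\theta^\perp)W\bigr).\label{chain}
\end{equation}
Here $W\in\K$ has a Pl\"ucker vector that is an eigenvector of $H(\theta)$,
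is annihilated by $N(\theta)$, and has two weights with different $\ell_a$.
Line solitons, lump chains and their parallel superpositions are of this
form.

\begin{Theorem}\label{T3}
Let conditions~(\ref{reg}) hold.
\begin{enumerate}
\item There are $p$ and $\delta>0$ such that
\[
|\tilde u(x)|\le\const\,
\bigl(\jx^{-1}+\jx^pe^{-\delta\dist(x,\Gamma)}\bigr).
\]
\item For each ray of $\Gamma$, with direction $\theta$, there are a finite
nonempty set of chains $U_j$ along $\theta$, distinct real pairs
$(c_j,c_j')$, and $\varepsilon>0$, such that
\begin{equation}
\tilde u(x)-\sum_jU_j\bigl(x,\,s-c_j\log r-c_j'\log\log r\bigr)\to0,
\qquad r\to\infty,\label{res}
\end{equation}
uniformly for $|s|\le\varepsilon r$. If the $2n$ points
$\lambda_j,\bar\lambda_j$ are distinct, each ray carries one chain, and
$c=c'=0$.
\item Every chain is quasiperiodic in $x$ and tends to zero as
$t\to\pm\infty$, uniformly in $x$. For each constant $t_0$ the function
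$U(x,s-t_0)$ is a nonzero regular zero background potential.
\end{enumerate}
\end{Theorem}

We again proceed through lemmas.

\begin{Lemma}\label{flow}
The matrix $M$ has one Jordan block for each eigenvalue. The operators $R(x)$
and $D(x)$ preserve $\K$, and the subspace of $T^0(x)$ is $R(x)D(x)W_0$.
\end{Lemma}

{\sl Proof}. Let $M(v,f)=\kappa(v,f)$. If $v\ne0$, it is an eigenvector of
$\Lambda$, so $bv\ne0$, and $b^*$ lies in the range of $\Lambda^*-\kappa$.
Since $b$ annihilates no eigenvector of $\Lambda$, the point $\kappa$ is then
not an eigenvalue of $\Lambda^*$, and $f$ is determined by $v$. If $\kappa$
is an eigenvalue of $\Lambda^*$, we thus have $v=0$. In both cases the
eigenspace is one dimensional.

Introduce the form and the involution
\[
[(v,f),(v',f')]=f^*v'-v^*f',\qquad \Theta(v,f)=(Jv,\,2v-Jf).
\]
The matrix $M$ is symmetric for this form, and by~(\ref{lyap}) it commutes
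with $\Theta$. For $z=(v,f)$ we have $[z,\Theta z]=2(\re f^*Jv-|v|^2)$.
By~(\ref{ball}), $\K$ is therefore exactly the set of $n$-dimensional
subspaces on which $[\cdot,\cdot]$ vanishes and $[z,\Theta z]\ge0$. (On such
a subspace $f=0$ implies $v=0$, so it is a graph.) Hence $g(M)$ preserves
$\K$ whenever $g$ is analytic near the spectrum and
$\overline{g(\bar k)}g(k)=1$. Both $R(x)$ and $D(x)$ are of this form.

Finally, $T^0$ obeys~(\ref{ric}) with $w=b$, and also
\[
\partial_2T^0=-i\Lambda^2T^0+iT^0\Lambda^{*2}
-T^0(b^*b\Lambda+\Lambda^*b^*b)T^0.
\]
These are the Riccati equations for a graph moved by the linear flows
generated by $-iM$ and $-iM^2$.

\medskip
Applying~(\ref{dar2}) with $u\equiv0$, $\phi=\Phi^0$ and
$\beta=-iK^*E^*(\Lambda^*-k)^{-1}b^*\Phi^0$, we see that
\begin{equation}
\chi^0(x,k)=1+ibT^0(\Lambda^*-k)^{-1}b^*
=\frac{\det(k-\Lambda^*-ib^*bT^0)}{\det(k-\Lambda^*)}\label{chi0}
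\end{equation}
solves $L_k\chi^0=\tilde u^0\chi^0$.

\begin{Lemma}\label{constant}
The potential $\tilde u^0$ is constant in a direction $\theta$ if and only if
$W_0$ is invariant under $\theta_1M+\theta_2M^2$. It vanishes identically if
and only if $W_0$ is invariant under $M$.
\end{Lemma}

{\sl Proof}. Sufficiency follows from Lemma~\ref{flow} and from
$\tilde u^0=-2\partial_1(bT^0b^*)$.

Let $\partial_\theta\tilde u^0=0$. Expand
$\partial_\theta\chi^0=\sum_{j\ge1}g_jk^{-j}$. The $g_j$ are bounded, and
\[
(i\partial_2+\partial_1^2-\tilde u^0)g_j=2i\partial_1g_{j+1},\qquad g_0=0.
\]
Suppose that $g_{j-1}=0$. Then $\partial_1g_j=0$, and
$i\partial_2g_j=\partial_1(2ig_{j+1}-2g_j\,bT^0b^*)$. The left-hand side does
not depend on $x_1$, and the right-hand side is the derivative of a bounded
function, so both vanish. Thus $g_j$ is constant. It is the
$\theta$-derivative of a bounded function, so $g_j=0$.

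By~(\ref{chi0}), $T'=\partial_\theta T^0$ therefore obeys $bT'=0$, and so
$T'b^*=0$. Differentiating~(\ref{ric}) gives
$\partial_1T'=-i\Lambda T'+iT'\Lambda^*$. By induction $b\Lambda^jT'=0$ for
all $j$. Hence $T'=0$, which is the required invariance. For the last claim
take $\theta=(1,0)$.

\begin{Lemma}\label{split}
Suppose that all weights of the Pl\"ucker vector of a subspace $W$ have the
same form $\ell_a$. Then there is only one weight, and
$W=\bigoplus_\kappa(W\cap X_\kappa)$. If, in addition, this vector is
annihilated by $N(\theta)$ for some $\theta\ne0$, then $W$ is invariant under
$M$.
\end{Lemma}

{\sl Proof}. The subspace is invariant under all $H(x)$. The forms
$\im(\kappa x_1+\kappa^2x_2)=\kappa_\Im(x_1+2\kappa_\Re x_2)$ are distinct
for distinct nonreal $\kappa$, which gives the splitting. In the second case
each summand is invariant under $N(\theta)$. Since
$\theta_1+2\kappa\theta_2\ne0$, the nilpotent operator $M-\kappa$ on
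$X_\kappa$ is a polynomial in $N(\theta)$.

\begin{Lemma}\label{sector}
Each vertex of $\Pi$ comes from a single weight $a$. Let
$W_a=\bigoplus_\kappa\ker(M-\kappa)^{a_\kappa}$. Then $W_a\in\K$, and in the
sector of this vertex the distance from $R(x)D(x)W_0$ to $W_a$ is
\[
O\bigl(\jx^{-1}+\jx^pe^{-\delta\dist(x,\Gamma)}\bigr).
\]
\end{Lemma}

{\sl Proof}. Take $x$ inside the sector. As $t\to\infty$,
$e^{-t\ell_a(x)}e^{tH(x)}\omega$ tends to the sum of the components belonging
to the vertex. This sum is therefore decomposable. By Lemma~\ref{split} it is
a single $\omega_a$, and $\omega_a$ is a product of decomposable vectors
$\omega_\kappa\in\bigwedge^{a_\kappa}X_\kappa$. For any other weight $a'$ the
form $\ell_a-\ell_{a'}$ is nonzero and is nonnegative on the sector. So it is
at least $\delta\dist(x,\Gamma)$ there.

It remains to study $e^{N(x)}\omega_\kappa$ (for rational potentials
cf.~\cite{CZ}). Choose a basis of $X_\kappa$ with $(M-\kappa)f_j=f_{j-1}$,
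$f_0=0$. For $i_1<\dots<i_l$, $l=a_\kappa$, give
$f_{i_1}\wedge\dots\wedge f_{i_l}$ the degree $\sum_j(i_j-j)$. By reduction
to echelon form, $\omega_\kappa$ is a multiple of one such monomial, of
degree $d$ say, plus terms of lower degree. The derivations induced by
$M-\kappa$ and $(M-\kappa)^2$ lower the degree by one and by two. The first
has nonnegative matrix elements and annihilates no monomial of positive
degree. Hence
\[
e^{N(x)}\omega_\kappa=c_\kappa(x_1+2\kappa x_2)^d\,f_1\wedge\dots\wedge f_l
+O(\jx^{d-1}),\qquad c_\kappa\ne0.
\]
As $\kappa$ is not real, $|x_1+2\kappa x_2|\ge\const\,|x|$. This proves the
estimate for $D(x)W_0$. The operators $R(x)$ lie in a compact group and fix
$W_a$. Finally, $W_a\in\K$ because $\K$ is closed.

\medskip
Now fix a ray of $\Gamma$, and consider only the weights on the corresponding
side of $\Pi$. For them $\ell_a(x)=hr+\gamma_as$, where $h$ is common to all
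and $\gamma_a$ takes at least two values. Put $N'=N(\theta^\perp)$. Let
$d_a$, and then $e_a$, be the largest integers for which
\[
p_a=N(\theta)^{d_a}\omega_a/d_a!\ne0,\qquad q_a=N'^{e_a}p_a/e_a!\ne0.
\]
For real $c$ let $I_c$ be the set of weights maximizing $\gamma_ac+d_a$. Let
$I_{c,c'}\subset I_c$ be the subset maximizing $\gamma_ac'+e_a$ over $I_c$.
Call a set of weights {\it critical} if $\gamma_a$ is not constant on it. We
list the following pairs, each with a vector:
\begin{itemize}
\item the pair $(0,0)$ with $\sum_{a\in I_0}p_a$, if $I_0$ is critical;
\item every pair $(c,c')$ with $c\ne0$ and $I_{c,c'}$ critical, with
$\sum_{a\in I_{c,c'}}c^{e_a}q_a$.
\end{itemize}
The critical values are the corners of convex piecewise linear functions. So
the list is finite and nonempty. Denote its entries by $(c_j,c_j')$ and
$\omega^{(j)}$, and put $t_j=s-c_j\log r-c_j'\log\log r$.

\begin{Lemma}\label{strip}
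Fix $c_0>\max|c_j|$, and consider a sequence of points with $r\to\infty$ and
$|s|\le c_0\log r$.
\begin{enumerate}
\item If some $t_j$ stays bounded, the projective distance between
$D(x)\omega$ and $D(t_j\theta^\perp)\omega^{(j)}$ tends to zero.
\item If all $|t_j|\to\infty$, every limit point of $D(x)W_0$ is invariant
under $M$.
\end{enumerate}
\end{Lemma}

{\sl Proof}. Weights off the side contribute terms that are exponentially
smaller. For the others
\begin{equation}
D(x)\omega_a=e^{hr+\gamma_as}r^{d_a}\bigl(e^{sN'}p_a+O(r^{-1/2})\bigr).
\label{exp}
\end{equation}
The polynomial $e^{sN'}p_a$ never vanishes, and its leading term is
$s^{e_a}q_a$. So the norm of~(\ref{exp}) is comparable to $e^{hr+\mu_a}$,
where
\[
\mu_a=\gamma_as+d_a\log r+e_a\log\langle s\rangle.
\]

Let $t=t_j$ be bounded, and write $(c,c')=(c_j,c_j')$. If $c=0$, the first
claim is immediate from~(\ref{exp}). If $c\ne0$, then~(\ref{exp}) equals
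\[
e^{hr}\,r^{\gamma_ac+d_a}(\log r)^{\gamma_ac'+e_a}\,e^{\gamma_at}
\bigl(c^{e_a}q_a+o(1)\bigr).
\]
The weights in $I_{c,c'}$ dominate. Since $N'q_a=0$, the first claim follows.

For the second claim pass to a subsequence along which $s/\log r\to c$ and
the normalized vectors $D(x)\omega$ converge. By~(\ref{exp}) the limit is
annihilated by $N(\theta)$. Suppose that it has weights $a$, $a'$ with
$\gamma_a\ne\gamma_{a'}$. Then $\mu_a$ and $\mu_{a'}$ are both within $O(1)$
of the maximum of the $\mu$'s. Dividing by $\log r$ we get $a,a'\in I_c$.

If $c=0$, then $I_0$ is critical and $d_a=d_{a'}$. Hence
$s=O(1+\log\langle s\rangle)$, and $s$ is bounded. This contradicts the
assumption.

If $c\ne0$, then $\log\langle s\rangle=\log\log r+O(1)$. The relation
$\mu_a-\mu_{a'}=O(1)$ gives
\[
s-c\log r=c'\log\log r+O(1),\qquad
c'=\frac{e_{a'}-e_a}{\gamma_a-\gamma_{a'}}.
\]
Maximality now gives $a,a'\in I_{c,c'}$. So $(c,c')$ is in the list and its
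$t_j$ is bounded, again a contradiction.

Thus all weights of the limit have the same $\ell_a$, and Lemma~\ref{split}
applies.

\medskip
{\sl Proof of Theorem~\ref{T3}}. By Theorem~\ref{T2} it suffices to prove
the first two statements for $\tilde u^0(x)=\U(R(x)D(x)W_0)$. The function
$\U$ is Lipschitz on $\K$. It vanishes on $M$-invariant subspaces, and these
are fixed by $R(x)$. So statement 1 follows from Lemma~\ref{sector}.

Consider a chain~(\ref{chain}). It is quasiperiodic in $x$ because $R(x)$ is.
As $t\to\pm\infty$, only the weights with extreme $\ell_a(\theta^\perp)$
survive in a limit point of $D(t\theta^\perp)W$, and its Pl\"ucker vector is
still annihilated by $N(\theta)$. By Lemma~\ref{split} the limit point is
$M$-invariant, and so $U\to0$ uniformly in $x$. Since $D(r\theta)W=W$, we
have
\[
U(x,s-t_0)=\U\bigl(R(x)D(x)D(-t_0\theta^\perp)W\bigr).
\]
This is a regular zero background potential by Lemmas~\ref{Tb}
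and~\ref{flow}. It is nonzero by Lemma~\ref{constant}, because an
$M$-invariant subspace has only one weight. This proves statement 3.

By Lemma~\ref{strip} with $t_j=0$, each $\omega^{(j)}$ is the Pl\"ucker
vector of an element of $\K$. By construction it defines a chain $U_j$.
Choose $\varepsilon$ so that $\dist(x,\Gamma)=|s|$ for $|s|\le\varepsilon r$,
and take $c_0>\max(p/\delta,|c_j|)$. In the region $|s|\ge c_0\log r$ all
terms of~(\ref{res}) tend to zero, by statements 1 and 3. Any sequence in the
remaining region has a subsequence of one of the two kinds in
Lemma~\ref{strip}. For the first kind, $\tilde u^0-U_j(x,t_j)\to0$, and the
other chains tend to zero because the pairs are distinct. For the second kind
all terms tend to zero. This proves~(\ref{res}). If the eigenvalues of $M$
are simple, all $d_a$ and $e_a$ vanish, and the list consists of $(0,0)$
alone.

\begin{Corollary}
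Let $\theta$ be the direction of a ray of $\Gamma$. The limit of
$\tilde u(r\theta+s\theta^\perp)$ as $r\to\infty$ exists for all $s$ if and
only if either $I_0$ is not critical, or $\vartheta_a(\theta)$ is the same
for all $a\in I_0$. In all other directions the limit is zero.
\end{Corollary}

{\sl Proof}. For fixed $s$ the chains with $c_j\ne0$ tend to zero. The
remaining chain, if present, is quasiperiodic in $r$. So it has a limit only
if it is constant in $r$. Its subspace is fixed by $D(r\theta)$. By
Lemma~\ref{constant}, constancy means that it is also fixed by $R(r\theta)$,
that is, $\sum_{a\in I_0}p_a$ is an eigenvector of all $R(r\theta)$.

\medskip
We turn to the Jost solutions. Let $k$ be admissible and not an eigenvalue of
$M$. Let $\rho(x,k)$ be the column obtained from Lemma~\ref{cj} by
integrating in $k'$ only. In~(\ref{dar2}) take $\phi=\Phi(x,k)$ and
\[
\beta=K^*E^*\bigl(-i(\Lambda^*-k)^{-1}b^*+\rho(x,k)\bigr)\Phi^0(x,k),
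\]
and put $F=\tilde\phi/\Phi^0$.

\begin{Corollary}
The function $F$ is a bounded solution of $L_kF=\tilde uF$. Along any
half-line whose direction lies inside the sector of a vertex $a$, it tends to
\[
F_a(k)=\frac{\prod_\kappa(k-\kappa)^{a_\kappa}}{\prod_j(k-\bar\lambda_j)}.
\]
If the direction $(-k_\Im,0)$ lies inside the sector of $a$, then $F/F_a$
solves~(\ref{mod}) with potential $\tilde u$. This always applies when $Y=V$
and $\pm C_\pm>0$. The transmission coefficient, that is, the limit of
$F/F_a$ at the opposite end of the $x_1$-axis, is then
\[
\prod_{j=1}^n\Bigl(\frac{k-\lambda_j}{k-\bar\lambda_j}\Bigr)
^{\sgn(k_\Im\lambda_{j\Im})}.
\]
\end{Corollary}

{\sl Proof}. We have
\[
F=\chi+wT\bigl(i(\Lambda^*-k)^{-1}b^*-\rho(x,k)\bigr)=\chi^0+O(\jx^{-1}),
\]
and all derivatives of $F$ are bounded. If $T$ is the matrix of $W_a$, then
$\Lambda^*+ib^*bT$ represents the restriction of $M$ to $W_a$. The limit thus
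follows from~(\ref{chi0}) and Lemma~\ref{sector}.

By~(\ref{mult}) with $p=0$, the kernel $\partial_1G_0$ is the sum of a
function $O(\jx^{-2})$ and a rapidly decreasing distribution. The potential
$\tilde u$ is bounded, and it is $O(\jx^{-1})$ outside strips of logarithmic
width around $\Gamma$. So $\partial_1G_0*(\tilde uF)$ converges. Let
$\varphi_R(x)=\varphi(x/R)$ be a smooth cutoff equal to $1$ for $|x|\le R$
and to $0$ for $|x|\ge2R$. Then
\[
\partial_1(\varphi_RF)=\partial_1G_0*(\varphi_R\tilde uF)
+\partial_1G_0*([L_k,\varphi_R]F).
\]
The commutator term is supported in $R\le|x|\le2R$, and it is $O(1/R)$ with
all derivatives. Its contribution at a fixed point is $O(1/R)$. Hence
$\partial_1F=\partial_1G_0*(\tilde uF)$, and integration gives~(\ref{mod}).

Let $Y=V$ and $\pm C_\pm>0$. By~(\ref{key}), $[z,\Theta z]>0$ for nonzero
$z\in W_0$. So $W_0$ meets neither eigenspace of $\Theta$. The eigenspace
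$\Theta z=z$ consists of the vectors with $v_-=0$ and $f_+=v_+$. On it $M$
has the eigenvalues of $\Lambda_+$ and $\Lambda_-^*$. Thus the two
eigenspaces are the spectral subspaces of $M$ for the two half planes. It
follows that all eigenvalues in the upper half plane together form a weight
of $\omega$, and likewise for the lower one. These weights are the unique
maximizers of $\ell_a(1,0)$ and $\ell_a(-1,0)$. The ratio of the two
functions $F_a$ gives the stated product.

\medskip
Neither displacement in~(\ref{res}) can be omitted. Take $u\equiv0$,
$\eta_1>\eta_2>0$, $\phi_j=e^{\eta_jx_1+i\eta_j^2x_2}$, $C_+=0$, and
\[
\psi=\Bigl(\partial_{\eta_1}^2\phi_1+
\frac{\eta_1}{\eta_2}\partial_{\eta_2}\phi_2,\quad
\partial_{\eta_1}\phi_1+\phi_2\Bigr).
\]
Here $\det A$ is the squared norm of the exterior product of the two columns
of $EK$. Put $z_j=x_1+2i\eta_jx_2$. In the part of this product proportional
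to $\phi_1\phi_2$, the only coefficient of degree two is
\[
z_1^2+2ix_2-\frac{\eta_1}{\eta_2}z_1z_2
=\Bigl(1-\frac{\eta_1}{\eta_2}\Bigr)x_1z_1+2ix_2,
\]
and another coefficient is a nonzero multiple of $z_1$. So for
$x_2\to+\infty$ and $x_1=O(\log x_2)$, the function $(\det A)^{1/2}$ is
comparable to
\[
x_2^2e^{2\eta_1x_1}+x_2\langle x_1\rangle e^{(\eta_1+\eta_2)x_1}
+e^{2\eta_2x_1}.
\]
The dominant term changes on the two curves
\[
(\eta_1-\eta_2)x_1=-\log x_2\pm\log\log x_2.
\]
Across either curve the second difference of $\log\det A$ in $x_1$, with a
large fixed step, stays away from zero. Hence each curve carries a chain.

The results above concern nonreal spectral parameters at which the Jost
solution of the background exists. We have not treated the boundary values on
the real axis, for which see~\cite{BPPP,BPP}, nor ray potentials that are not
Darboux transforms of decaying ones. Theorem~\ref{T3} holds at each fixed
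time. The emission and absorption of individual lumps as $t\to\pm\infty$,
which is the dynamical part of the picture proposed in~\cite{LGZZ}, is not
addressed.

\end{document}
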